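\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}

\title[Entrance from the Origin]{A Short Proof that Real Self-Similar Processes Can Be Started from the Origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dereich, D\"oring and Kyprianou determined which real self-similar Markov processes that avoid the origin can be started from it. Their proof uses Kuznetsov measures and a fluctuation theory for Markov additive processes.

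We give a short proof of the full theorem that uses neither. Scaling and the strong Markov property bound the time spent near the origin. The renewal theorem, applied to the random walk observed at changes of sign, then shows that the transition semigroup extends continuously to the origin. The drifting and the oscillating case are covered by the same argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A self-similar Markov process looks the same at every scale, so that starting it close to the origin is the same as watching it for a long time. It is natural to expect the starting point to be forgotten in the limit, leaving a process issued from the origin itself. For real-valued processes that never hit zero, Dereich, D\"oring and Kyprianou \cite{DDK} found the exact condition under which this happens. The purpose of this article is to prove their theorem by elementary means.

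We first recall what is known for positive processes, since the earlier methods were developed there.

\subsection{Positive Self-Similar Markov Processes}
Write $Z$ for the canonical process on the space $\mathbf D(\R)$ of c\`adl\`ag paths. A Markov family $\{\P^z\}$ is \emph{self-similar} of index $\alpha>0$ if
\begin{equation}\label{scaling}
(cZ_{c^{-\alpha}t})_{t\ge0}\ \text{ has law }\P^{cz}\text{ under }\P^z,\qquad c>0.
\end{equation}
Lamperti \cite{Lam} represented the positive strong Markov families with this property as time-changed exponentials of L\'evy processes. The limit of $\P^z$ as $z\downarrow0$ was obtained by Bertoin and Caballero \cite{BC} for increasing processes, and by Bertoin and Yor \cite{BY} when the L\'evy process has finite positive mean. The work of Caballero and Chaumont \cite{CC}, Chaumont et al.\ \cite{CKPR} and Bertoin and Savov \cite{BS} settled the general non-lattice case: a non-trivial limit exists exactly when the overshoots of the L\'evy process converge. These proofs describe the limit explicitly, through exponential functionals, exit systems or two-sided processes. The two-sided method also underlies the recent extension to other time-changes in \cite{BDS}.

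\subsection{Real Self-Similar Markov Processes -- Main Result}
Let $\{\P^z:z\ne0\}$ be a strong Markov family on $\mathbf D(\R)$, absorbed at $0$, that satisfies \eqref{scaling}. The Lamperti--Kiu representation \cite{Kiu,CPR} reads
\begin{equation}\label{LK}
Z_t=J_{\varphi^{-1}(t)}\exp\bigl(\xi_{\varphi^{-1}(t)}\bigr),\qquad \varphi(t)=\int_0^te^{\alpha\xi_s}\,ds,
\end{equation}
where $(\xi,J)$ is a Markov additive process (MAP) started from $(\log|z|,[z])$ and $[z]$ is the sign of $z$. This means the following. The process $J$ is a Markov chain on $\{\pm1\}$ with jump rates $q_{+,-}$ and $q_{-,+}$. During each sojourn of $J$ in $\pm1$, the process $\xi$ moves as a new copy of a L\'evy process $\xi^\pm$ with L\'evy measure $\Pi_\pm$. At each jump of $J$ it makes a jump distributed as $\Delta_{+,-}$ or $\Delta_{-,+}$. All these pieces are independent of each other and of $J$.

Our standing assumptions are those of \cite{DDK}.
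\begin{itemize}
\item[\textbf{(T)}] $Z$ never hits $0$. Equivalently, the MAP is not killed and $\xi$ drifts to $+\infty$ or oscillates.
\item[\textbf{(I)}] $J$ is irreducible.
\item[\textbf{(NL)}] $\xi$ is non-lattice.
\end{itemize}
To spell out \textbf{(NL)}, start the MAP from $(0,1)$ and let $X$ be the value of $\xi$ at the first jump of $J$ from $-1$ to $1$. As usual in Markov renewal theory, non-lattice means that the law $\cL(X)$ is not concentrated on $d\Z$ for any $d>0$. Remark~\ref{rem:lattice} shows that the theorem fails under any weaker reading.

For a measure $\mu$ on $\R$ put
\[
A_\mu(x)=1+\int_0^x\!\int_y^\infty\mu((-\infty,-z])\,dz\,dy,\qquad
I(\mu)=\int_1^\infty\frac{x\,\mu([x,\infty))}{A_\mu(x)}\,dx,
\]
and let $\Pi=\Pi_++\Pi_-+q_{+,-}\cL(\Delta_{+,-})+q_{-,+}\cL(\Delta_{-,+})$. The condition found in \cite{DDK} is
\begin{itemize}
\item[\textbf{(C)}] $E|\xi_1|<\infty$, and either $\xi$ drifts to $+\infty$, or $\xi$ oscillates and $I(\Pi)<\infty$.
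\end{itemize}
An \emph{extension} is a Markov family $\{\P^z:z\in\R\}$ obtained by adding a law $\P^0$ on $\mathbf D(\R)$ with $\P^0(Z_0=0)=1$. Only the Markov property at deterministic times is required.

\begin{theorem}[{\cite[Theorem 6]{DDK}}]\label{thm}
Assume \textup{\textbf{(T)}}, \textup{\textbf{(I)}} and \textup{\textbf{(NL)}}. Condition \textup{\textbf{(C)}} holds if and only if there is an extension with the following properties:
\begin{enumerate}
\item $\inf\{t:Z_t\ne0\}=0$, $\P^0$-almost surely;
\item its transition semigroup is Feller on $\R$;
\item it satisfies \eqref{scaling} for all $z\in\R$.
\end{enumerate}
Moreover, if any extension satisfies \textup{(1)} or \textup{(2)}, then \textup{\textbf{(C)}} holds and that extension coincides with the one above.
\end{theorem}

The proof in \cite{DDK} develops local times, a Wiener--Hopf factorisation, an occupation formula and conditioned laws for MAPs. It builds $\P^0$ by time-changing a Kuznetsov measure, separately in the drifting and the oscillating case. Kyprianou, Rivero, \c Seng\"ul and Yang \cite{KRSY} later gave a construction by time reversal, which works in higher dimensions and also rests on fluctuation theory for MAPs.

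Beyond basic facts on L\'evy and Markov processes, the proof below quotes three results: the renewal theorem, Chow's criterion for a random walk to have integrable ladder heights (also an input in \cite{DDK}), and the existence of a c\`adl\`ag process with a given Feller semigroup. No result of \cite{DDK} is used.

\subsection{Sketch of the Proof}
We do not look for a candidate for $\P^0$. We show that $\E^z[f(Z_t)]$ satisfies Cauchy's criterion as $z\to0$, and the extended semigroup then supplies $\P^0$.

\smallskip
\textbf{Step 1: Time.} From any $z$, with probability at least $1/2$, the quantity $|Z|^\alpha$ quadruples within a time proportional to $|z|^\alpha$. On average $|Z|^\alpha$ therefore gains at least a fixed multiple of the time elapsed. Hence the mean exit time from $(-\delta,\delta)$ is $O(\delta^\alpha)$, uniformly in $z$. This short argument takes the place of the occupation formula of \cite{DDK}.

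\smallskip
\textbf{Step 2: Position.} At the times when $Z$ jumps from the negative to the positive half-line, $\log Z$ is an ordinary random walk. We stop $Z$ at the first such jump that lands above $\eps$. Under \textbf{(C)} the renewal theorem shows that the stopped position forgets the starting point as $z\to0$. By Step~1 the stopping time is small when $\eps$ is small. So $\E^z[f(Z_t)]$ forgets the starting point too.

\smallskip
Several ingredients have precedents. The division into passage times and passage positions, the embedded walk and the uniqueness argument are in \cite{DDK}. There the walk serves only to translate tightness of overshoots into \textbf{(C)}; here it replaces the ladder processes of the MAP altogether. Extending a semigroup by continuity to an entrance boundary is classical for diffusions. Foucart, Li and Zhou \cite{FLZ} and Yamato \cite{Yam} used this approach for processes that cannot overshoot when moving away from the boundary. Step~1 is a drift argument in the manner of Foster \cite{Fos}.

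\subsection{Organisation of the Article}
Subsection~\ref{s:conv} derives the convergence of the semigroup from three conditions, which are verified in Subsection~\ref{s:ver}. The law $\P^0$ is constructed in Subsection~\ref{s:con}, and the proof is completed in Subsection~\ref{s:thm}. The Appendix states the two theorems on random walks that we need and rewrites \textbf{(C)} in terms of the walk.

\section{Proof}

Assumptions \textbf{(T)}, \textbf{(I)} and \textbf{(NL)} are in force from now on. By \textbf{(T)} and \eqref{LK}, the following holds $\P^z$-almost surely for $z\neq0$: the path of $Z$ is unbounded, and it is bounded away from $0$ on every bounded time interval. Define the stopping times
\[
T_\delta=\inf\{t\ge0:|Z_t|\ge\delta\},\qquad
\rho_\eps=\inf\{t>0:Z_{t-}<0,\ Z_t>\eps\}.
\]
For $z\ne0$ and bounded measurable $f$ let $P_tf(z)=\E^z[f(Z_t)]$. We write $\|f\|=\sup_{z\ne0}|f(z)|$ and $f_c(z)=f(cz)$. The operators $P_t$ form a semigroup of contractions for this norm, and \eqref{scaling} gives
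\begin{equation}\label{semiscale}
P_tf(cz)=P_{c^{-\alpha}t}f_c(z),\qquad c>0.
\end{equation}
If $f$ lies in the space $C_0(\R)$ of continuous functions vanishing at infinity, then $\|f_c-f\|\to0$ as $c\to1$.

\subsection{Convergence Lemma}\label{s:conv}

\begin{proposition}\label{prop}
Suppose that $\rho_\eps<\infty$ almost surely for all $\eps>0$, and that there are constants $C,K$ and a random variable $W$ with values in $[1,\infty)$ such that
\begin{itemize}
\item[(a)] $\E^z[T_\delta]\le C\delta^\alpha$ for all $z\ne0$ and $\delta>0$;
\item[(b)] $\P^z(T_\delta\le\rho_\eps)\le2\,\P^z(Z_{\rho_\eps}\ge\delta/K)$ for all $z\ne0$ and $\delta>K\eps>0$;
\item[(c)] for every $\eps>0$, the law of $Z_{\rho_\eps}$ under $\P^z$ converges weakly to that of $\eps W$ as $z\to0$.
\end{itemize}
Then, for every $f\in C_0(\R)$, we have $\|P_sf-f\|\to0$ as $s\to0$, and each $P_tf$ extends to an element of $C_0(\R)$.
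\end{proposition}

\begin{proof}
For $\eps<\delta/K$, conditions (b) and (c) give $\limsup_{z\to0}\P^z(T_\delta\le\rho_\eps)\le2P(\eps W\ge\delta/K)$. Thus
\begin{equation}\label{space}
\lim_{\eps\to0}\limsup_{z\to0}\P^z(T_\delta\le\rho_\eps)=0,\qquad\delta>0.
\end{equation}
By (a), $\P^z(\rho_\eps>s)\le\P^z(T_\delta\le\rho_\eps)+C\delta^\alpha/s$. Since $\delta$ is arbitrary,
\begin{equation}\label{time}
\lim_{\eps\to0}\limsup_{z\to0}\P^z(\rho_\eps>s)=0,\qquad s>0.
\end{equation}

\emph{Strong continuity.} By passing to subsequences, it suffices to show that $P_{s_n}f(z_n)-f(z_n)\to0$ when $s_n\to0$ and either $\inf_n|z_n|>0$ or $z_n\to0$. In the first case, scaling and right-continuity show that $Z_{s_n}/z_n\to1$ in probability under $\P^{z_n}$. This is enough because $\|f_c-f\|\to0$ as $c\to1$.

For the second case, note that $Z_{\rho_\eps}\in(\eps,\delta)$ on $\{\rho_\eps<T_\delta\}$. From there $|Z|$ must at least double in order to reach $2\delta$. By the strong Markov property and scaling,
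\[
\P^{z_n}(T_{2\delta}\le s_n)\le\P^{z_n}(T_\delta\le\rho_\eps)+\P^1(T_2\le s_n\eps^{-\alpha}).
\]
Let $n\to\infty$ and then $\eps\to0$. By \eqref{space} we get $Z_{s_n}\to0$ in probability under $\P^{z_n}$, so both $P_{s_n}f(z_n)$ and $f(z_n)$ tend to $f(0)$.

Hence $\omega(s):=\sup_{r\le s}\|P_rf-f\|\to0$ as $s\to0$. By the semigroup property,
\begin{equation}\label{equi}
\|P_tf-P_{t'}f\|\le\omega(|t-t'|).
\end{equation}

\emph{Away from the origin.} Fix $t>0$ and put $u=P_tf$. By \eqref{semiscale} and \eqref{equi},
\[
|u(cz)-u(z)|\le\|f_c-f\|+\omega\bigl(t\,|c^{-\alpha}-1|\bigr),
\]
so $u$ is continuous on $\R\setminus\{0\}$. Also $u(z)=\E^{[z]}[f(|z|Z_{t|z|^{-\alpha}})]\to0$ as $|z|\to\infty$, by bounded convergence.

\emph{At the origin.} Let $0<s<t$. On $\{\rho_\eps\le s\}$ the conditional expectation of $f(Z_t)$ given $\cF_{\rho_\eps}$ is $P_{t-\rho_\eps}f(Z_{\rho_\eps})$. By \eqref{equi} this differs from $u(Z_{\rho_\eps})$ by at most $\omega(s)$. Therefore
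\[
\bigl|u(z)-\E^z[u(Z_{\rho_\eps})]\bigr|\le\omega(s)+2\|f\|\,\P^z(\rho_\eps>s).
\]
By (c), $\E^z[u(Z_{\rho_\eps})]$ has a limit as $z\to0$. It follows that
\[
\limsup_{z\to0}u(z)-\liminf_{z\to0}u(z)\le2\omega(s)+4\|f\|\limsup_{z\to0}\P^z(\rho_\eps>s).
\]
Let $\eps\to0$, using \eqref{time}, and then let $s\to0$. This shows that $\lim_{z\to0}u(z)$ exists.
\end{proof}

\subsection{Verification of Conditions (a)--(c)}\label{s:ver}
Conditions (a) and (b) hold whether or not \textbf{(C)} does.

\begin{lemma}\label{l:time}
Condition \textup{(a)} holds.
\end{lemma}

\begin{proof}
By scaling we may take $\delta=1$. Put $a=4^{1/\alpha}$. Since $Z$ is unbounded, there is $b>0$ with $\P^{\pm1}(T_a\le b)\ge1/2$. Define
\[
V(z)=|z|^\alpha\wedge4,\qquad\theta=T_{a|Z_0|}\wedge b|Z_0|^\alpha.
\]
Let $0<|z|<1$. By scaling, $\P^z(T_{a|z|}\le b|z|^\alpha)\ge1/2$, and on this event $V(Z_\theta)\ge4|z|^\alpha$. As $V\ge0$,
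\begin{equation}\label{drift}
\E^z[V(Z_\theta)]\ge2|z|^\alpha=V(z)+|z|^\alpha.
\end{equation}
Now iterate. Set $\theta_0=0$, let $\theta_{n+1}-\theta_n$ be the time $\theta$ of the path $(Z_{\theta_n+t})_{t\ge0}$, and let $N=\inf\{n:|Z_{\theta_n}|\ge1\}$. Apply \eqref{drift} at time $\theta_n$ on the event $\{n<N\}$ and sum over $n$. The sum telescopes and $0\le V\le4$, so
\[
\E^z\Bigl[\sum_{n<N}|Z_{\theta_n}|^\alpha\Bigr]\le4.
\]
Recall that $\theta_{n+1}-\theta_n\le b|Z_{\theta_n}|^\alpha$. On $\{N=\infty\}$, finiteness of the sum would make $(\theta_n)$ bounded and force $Z_{\theta_n}\to0$. This is impossible, because $Z$ is bounded away from $0$ on bounded time intervals. Thus $N<\infty$ almost surely, and $\E^z[T_1]\le\E^z[\theta_N]\le4b$.
\end{proof}

Call $t>0$ an \emph{upcrossing time} if $Z_{t-}<0<Z_t$. These times correspond to the jumps of $J$ from $-1$ to $1$. By \textbf{(I)} they form an infinite sequence $\sigma_1<\sigma_2<\cdots$, which tends to infinity. By the strong Markov property and scaling,
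\[
S_n=\log Z_{\sigma_n},\qquad n\ge1,
\]
is a random walk whose steps are distributed as $X$ and are independent of $S_1$. The law of $S_1-\log|z|$ under $\P^z$ depends only on $[z]$. Note that $\rho_\eps$ is the first $\sigma_n$ with $S_n>\log\eps$.

\begin{lemma}\label{l:walk}
\begin{itemize}
\item[(i)] $\sup_nS_n=\infty$ almost surely. In particular, every $\rho_\eps$ is finite.
\item[(ii)] $\xi$ drifts to $+\infty$ if and only if $S_n\to\infty$ almost surely.
\item[(iii)] Condition \textup{(b)} holds.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $K>1$ with $\P^{\pm1}(K^{-1}\le Z_{\sigma_1}\le K)\ge1/2$. If $T$ is a stopping time and $T'$ is the first upcrossing time strictly after $T$, then
\begin{equation}\label{next}
\P^z\bigl(K^{-1}|Z_T|\le Z_{T'}\le K|Z_T|\ \big|\ \cF_T\bigr)\ge1/2\qquad\text{on }\{T<\infty\}.
\end{equation}
Each claim follows from a choice of $T$, as in the proof of Ottaviani's inequality.

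(i) Taking $T=T_R$ gives $\P^z(\sup_nZ_{\sigma_n}\ge R/K)\ge1/2$ for every $R$. So $\sup_nS_n=\infty$ with probability at least $1/2$, and hence almost surely by the Hewitt--Savage law.

(ii) If $\xi$ drifts to $+\infty$, then clearly $S_n\to\infty$. For the converse, $T=\inf\{s\ge t:|Z_s|<R\}$ gives
\[
\P^z(|Z_s|<R\text{ for some }s\ge t)\le2\,\P^z(Z_{\sigma_n}\le KR\text{ for some }\sigma_n>t).
\]
If $S_n\to\infty$, the right-hand side vanishes as $t\to\infty$, for every $R$. Thus $|Z_t|\to\infty$.

(iii) Take $T=T_\delta$. If $T_\delta<\rho_\eps$ and the event in \eqref{next} occurs, then $Z_{T'}\ge\delta/K>\eps$, and so $T'=\rho_\eps$. If $T_\delta=\rho_\eps$, then $Z_{\rho_\eps}\ge\delta$. Hence $\P^z(Z_{\rho_\eps}\ge\delta/K)\ge\frac12\P^z(T_\delta\le\rho_\eps)$.
\end{proof}

\begin{lemma}\label{l:pos}
If \textup{\textbf{(C)}} holds, then so does \textup{(c)}. If \textup{\textbf{(C)}} fails, then $\lim_{z\to0}\P^z(Z_{\rho_\eps}\le R)=0$ for all $\eps,R>0$.
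\end{lemma}

\begin{proof}
The variable $\log(Z_{\rho_\eps}/\eps)$ is the overshoot of the walk $S$ over the level $\log\eps$. As $z\to0$, its starting point $S_1$ tends to $-\infty$ in probability. By Proposition~\ref{p:C}, Condition \textbf{(C)} says exactly that the ladder height of the walk has finite mean. Both claims now follow by conditioning on $S_1$ and applying the renewal theorem (Theorem~\ref{t:ren}), with $W=e^{O}$.
\end{proof}

\subsection{Construction of $\P^0$}\label{s:con}
A Feller semigroup is a strongly continuous semigroup of positive contractions on $C_0(\R)$. If its kernels are probability measures, it is the transition semigroup of a unique Markov family on $\mathbf D(\R)$, and this family is strong Markov \cite[Chapter 4, Theorem 2.7]{EK}.

\begin{lemma}\label{l:con}
If \textup{\textbf{(C)}} holds, there is an extension with properties \textup{(2)} and \textup{(3)}.
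\end{lemma}

\begin{proof}
By Lemmas~\ref{l:time}--\ref{l:pos}, Proposition~\ref{prop} applies. For $f\in C_0(\R)$ define $P_tf(0)=\lim_{z\to0}P_tf(z)$. Positivity, contractivity, the semigroup law, strong continuity and \eqref{semiscale} all pass from $\R\setminus\{0\}$ to $\R$ by continuity. So $(P_t)$ is a Feller semigroup.

By the Riesz theorem, $P_tf(0)=\int f\,d\eta_t$ for a measure $\eta_t$ of mass at most one. Identity \eqref{semiscale} at $z=0$ shows that this mass $m$ is the same for all $t>0$. If $0\le f\le1=f(0)$, then $m\ge P_tf(0)\to1$ as $t\to0$. Hence $m=1$.

The semigroup therefore defines a Markov family on $\mathbf D(\R)$. For $z\ne0$ its members have the same finite-dimensional distributions as the given laws $\P^z$, so it is an extension. By \eqref{semiscale}, $(cZ_{c^{-\alpha}t})_{t\ge0}$ is again Markov with semigroup $(P_t)$, which proves (3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}\label{s:thm}

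\textbf{Step 1: Property (2) implies property (1).} Let $t,\delta,r>0$ and $z\ne0$. Lemma~\ref{l:time}, the strong Markov property at $T_\delta$ and scaling give
\[
\P^z(|Z_t|<r)\le\frac{C\delta^\alpha}{t}+\max_{i=\pm1}\P^i\Bigl(\inf_{s\le t\delta^{-\alpha}}|Z_s|<r/\delta\Bigr).
\]
For a Feller extension, take a continuous $f$ with $\1_{\{0\}}\le f\le\1_{(-r,r)}$. Then $\P^0(Z_t=0)\le\lim_{z\to0}P_tf(z)$, and this is at most the right-hand side above. Letting $r\to0$ and then $\delta\to0$ yields $\P^0(Z_t=0)=0$ for every $t>0$, and (1) follows. Together with Lemma~\ref{l:con}, this proves that \textbf{(C)} is sufficient.

\smallskip
It remains to consider an arbitrary extension, given by a law $\bar\P^0$, that satisfies (1). By right-continuity, $Z$ is $\bar\P^0$-almost surely non-zero at arbitrarily small rational times. The Markov property at these times and \textbf{(T)} show that
\begin{equation}\label{nonzero}
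Z_s\ne0\text{ for all }s>0\quad\text{and}\quad\lim_{s\to0}Z_s=0,\qquad\bar\P^0\text{-almost surely}.
\end{equation}

\textbf{Step 2: Condition (C) holds.} Under $\bar\P^0$ the time $\rho_1$ is positive by \eqref{nonzero}. It is finite by the Markov property and Lemma~\ref{l:walk}(i). For $s,R>0$ the Markov property at time $s$ gives
\[
\bar\P^0(\rho_1>s,\ Z_{\rho_1}\le R)\le\bar\E^0\bigl[\P^{Z_s}(Z_{\rho_1}\le R)\bigr].
\]
If \textbf{(C)} failed, the right-hand side would vanish as $s\to0$, by \eqref{nonzero} and Lemma~\ref{l:pos}. Then $\bar\P^0(Z_{\rho_1}\le R)=0$ for every $R$, which is absurd.

\smallskip
\textbf{Step 3: Uniqueness.} By Step~2, the extension of Lemma~\ref{l:con} exists. For $f\in C_0(\R)$ and $t\ge0$, right-continuity and \eqref{nonzero} give
\[
\bar\E^0[f(Z_t)]=\lim_{s\downarrow0}\bar\E^0[f(Z_{s+t})]=\lim_{s\downarrow0}\bar\E^0[P_tf(Z_s)]=P_tf(0).
\]
The two extensions have the same transition function, so $\bar\P^0=\P^0$. \qed

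\subsection{Remarks on the Proof}

\begin{remark}
No estimate in the Skorokhod metric was needed. Under \textbf{(C)}, the weak convergence of $\P^z$ to $\P^0$ in $\mathbf D(\R)$ as $z\to0$ follows from the Feller property \cite[Chapter 4, Theorem 2.5]{EK}.
\end{remark}

\begin{remark}\label{rem:lattice}
Suppose that $X\in d\Z$ almost surely. Then no extension satisfies (1)--(3). Otherwise, by \eqref{nonzero}, $\log Z$ would have the same residue $\Theta$ modulo $d$ at all upcrossing times, $\P^0$-almost surely. The infimum of these times is finite and has a scale-invariant law, so it equals $0$. Blumenthal's zero-one law then makes $\Theta$ constant. But scaling by $c$ preserves $\P^0$ and shifts $\Theta$ by $\log c$, a contradiction.
\end{remark}

\begin{remark}
The longer arguments of \cite{DDK,KRSY} also give pathwise descriptions of $\P^0$, by two-sided MAPs and by time reversal. These descriptions are not part of Theorem~\ref{thm}, and our method does not produce them.
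\end{remark}

\appendix
\section{Results for the Embedded Random Walk}

The Appendix uses nothing from Section~2 except the definition of $S$ and Lemma~\ref{l:walk}.

\subsection{Two classical theorems}
Consider a random walk started from $0$, with steps distributed as $X$, whose supremum is almost surely infinite. Its \emph{ladder height} $H$ is its first strictly positive value. For $x>0$, its \emph{overshoot} $O_x$ is its first value in $(x,\infty)$, minus $x$.

\begin{theorem}[Renewal theorem {\cite[Chapters XI and XII]{Fel}}]\label{t:ren}
Suppose that $\cL(X)$ is not concentrated on any $d\Z$, and let $x\to\infty$. If $E[H]<\infty$, then $O_x$ converges in law to a variable $O$ with density $P(H>y)/E[H]$, $y>0$. If $E[H]=\infty$, then $O_x\to\infty$ in probability.
\end{theorem}

This is the limit theorem for the residual lifetime of the renewal process of ladder heights. It applies because $H\in d\Z$ would force $X\in d\Z$: the first step equals $H$ minus a sum, possibly empty, of ladder heights of the walk that follows it.

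\begin{theorem}[Chow {\cite{Chow}}; see also {\cite[Theorem 8]{DM}}]\label{t:chow}
We have $E[H]<\infty$ if and only if $E|X|<\infty$ and either $E[X]>0$, or $E[X]=0$ and $I(\cL(X))<\infty$.
\end{theorem}

\subsection{Comparison of moments}
We must pass from $\cL(X)$ to $\Pi$ in Chow's criterion. As in \cite[Appendix A.10]{DDK}, we separate the large jumps from a square-integrable remainder. A single comparison of moments then handles the first moment and both the numerator and the denominator in $I$.

Let $\cG$ be the class of non-decreasing functions $g:\R\to[0,\infty)$ that vanish on $(-\infty,0]$ and satisfy $g(1)\le1$ and $g(cu)\le c^2g(u)$ for all $c\ge1$. Every $g\in\cG$ satisfies
\begin{equation}\label{G}
g(u)\le1+u^2,\qquad g(u_1+\dots+u_n)\le g\bigl(n\max_ku_k\bigr)\le n^2\sum_{k=1}^ng(u_k).
\end{equation}
Define the finite measure
\[
\Lambda=\Pi_+|_{\{|u|>1\}}+\Pi_-|_{\{|u|>1\}}+q_{+,-}\cL(\Delta_{+,-})+q_{-,+}\cL(\Delta_{-,+}).
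\]
We write $F\asymp G$ if $c^{-1}G\le F\le cG$ for a constant $c$ that depends only on the MAP. Infinite values are allowed.

\begin{lemma}\label{l:mom}
Let $\Xi$ be either $X$, or $\xi_1$ with $\xi_0=0$ and any initial state of $J$. For either choice of sign,
\[
1+E[g(\pm\Xi)]\asymp1+\int g(\pm u)\,\Lambda(du),\qquad g\in\cG.
\]
\end{lemma}

\begin{proof}
The argument is the same for both signs, so take $+$. We have $\Xi=\xi_\tau$, where $\tau$ is either the time of the second jump of $J$ or equal to $1$. Split each L\'evy piece of $\xi$ into its jumps of modulus larger than $1$ and an independent L\'evy process with bounded jumps. This gives
\[
\Xi=B+Y_1+\dots+Y_N,
\]
where $Y_1,\dots,Y_N$ are the large jumps and the transition jumps made up to time $\tau$. Condition on $J$ and on the times of the large jumps. Then $B,Y_1,\dots,Y_N$ are independent, and each $Y_k$ has as its law a normalised summand of $\Lambda$. We call that summand the \emph{type} of $Y_k$, and write $\nu$ for its normalisation. By \textbf{(I)}, each non-zero summand occurs as a type with positive probability.

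Given $J$, the variable $B$ has second moment at most $c(\tau+\tau^2)$, and the number of large jumps is Poisson with mean at most $c\tau$, for some constant $c$. Both $\tau$ and the number of jumps of $J$ up to $\tau$ have all moments. So $E[B^2]$ and $E[N^3]$ are finite.

For the upper bound, \eqref{G} gives $g(\Xi)\le4g(B)+4N^2\sum_kg(Y_k)$. Hence
\[
E[g(\Xi)]\le4\bigl(1+E[B^2]\bigr)+4E[N^3]\max_\nu\int g\,d\nu.
\]

For the lower bound, fix a type, let $D$ be the event that it occurs, and on $D$ let $Y$ be the first jump of this type. Given $D$, the variable $Y$ has law $\nu$ and is independent of $\Xi-Y$. Choose $r$, not depending on $g$, such that the event $D'=D\cap\{|\Xi-Y|\le r\}$ has positive probability. On $D'$ we have $g(Y)\le g(\Xi+r)\le4g(\Xi)+4(1+r^2)$. Therefore
\[
P(D')\int g\,d\nu\le4E[g(\Xi)]+4(1+r^2).
\]
There are at most four types, so the lemma follows.
\end{proof}

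\subsection{Condition (C) and the ladder height}

\begin{proposition}\label{p:C}
Condition \textup{\textbf{(C)}} holds if and only if $E[H]<\infty$.
\end{proposition}

\begin{proof}
Theorem~\ref{t:chow} applies by Lemma~\ref{l:walk}(i). Lemma~\ref{l:mom} with $g(u)=u^+$ shows that $E|\xi_1|<\infty$ if and only if $E|X|<\infty$, so we may assume both. Then $E[X]\ge0$ by Lemma~\ref{l:walk}(i). By Lemma~\ref{l:walk}(ii), $\xi$ drifts to $+\infty$ if and only if $E[X]>0$. By \textbf{(T)} it oscillates otherwise. It remains to show that $I(\cL(X))$ and $I(\Pi)$ are finite together.

For $x>0$ the function $g_x(u)=\int_0^{u^+}(y\wedge x)\,dy$ belongs to $\cG$, and by Fubini's theorem
\[
A_\mu(x)=1+\int g_x(-u)\,\mu(du).
\]
Lemma~\ref{l:mom} therefore gives $A_{\cL(X)}(x)\asymp A_\Lambda(x)$, uniformly in $x$. The measure $\Pi-\Lambda$ lives on $[-1,1]$ and integrates $u^2$, while $g_x(u)\le u^2/2$. So $A_\Pi-A_\Lambda$ is non-negative and bounded, and $A_{\cL(X)}\asymp A_\Pi$.

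Since $A_\Pi$ is non-decreasing and at least $1$, the function $g(u)=\int_0^{u^+}x\,dx/A_\Pi(x)$ also belongs to $\cG$. For any finite measure $\mu$,
\[
\int g\,d\mu=\int_0^\infty\frac{x\,\mu([x,\infty))}{A_\Pi(x)}\,dx,
\]
and the interval $(0,1]$ contributes a finite amount. For $\mu=\cL(X)$ this integral is finite exactly when $I(\cL(X))$ is, because $A_{\cL(X)}\asymp A_\Pi$. For $\mu=\Lambda$ it is finite exactly when $I(\Pi)$ is, because $\Lambda$ and $\Pi$ agree on $(1,\infty)$. By Lemma~\ref{l:mom} the two integrals are finite together.
\end{proof}

\end{document}
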